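# Pipelined Fault-tolerant Compass Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the stabilizers of any compass code can be measured directly, with bare syndrome qubits and at full distance, once every four layers of CNOT gates. Earlier direct schemes have a cycle time of at least the largest stabilizer weight. Four layers is optimal, and the circuit uses no more gates or qubits than the rotated surface code on the same lattice. For codes with elongation $\ell$, pipelining raises the tolerable dephasing per layer from $O(\log\ell/\ell)$ to a constant. We also determine how much dephasing between rounds can be tolerated with unbiased gates of error rate $p$. A brickwork gauge fixing tolerates $1/2-O(\sqrt p)$, a scaling that no code can improve, while elongated codes cannot exceed $1/2-\Omega(p^{1/4})$.

## I. Introduction

A fault-tolerant memory must extract syndromes faster than its qubits decay. The surface code does so in four layers of gates, with one bare syndrome qubit per stabilizer [1,2]. The Bacon-Shor code [3] can also be measured with bare syndrome qubits [4], although its stabilizers span the lattice. Compass codes [5] interpolate between the two, and can be tailored to biased noise by lengthening the stabilizers of one type.

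Huang and Brown [6] showed that a zig-zag gate order preserves the distance of every compass code, and gave numerical evidence that elongated codes help under dephasing. They identified poor parallelization as the drawback of their scheme. Later work added Clifford deformations [7] and correlated decoding [8], and the circuits of Ref. [8] still measure the stabilizers serially. Staggered schedules [9,10] reduce the depth for many codes, but with one dedicated syndrome qubit per stabilizer the cycle time is at least the largest weight $w$ [10]. Cat states [11] and dynamic codes [12,13] avoid long measurements by adding entangled ancillas or by changing the measured operators.

In this work, we remove the dependence on $w$ while keeping the measurements direct. We skew the zig-zag circuit in time, as in the retiming of classical circuits [14], so that many rounds cross the lattice at once. Several syndrome qubits are then in flight along a long stabilizer, while short stabilizers share syndrome qubits. The cycle time is four and the distance is unchanged (Theorem 1). Thus $n$ rounds on an $n\times n$ lattice take fewer than $8n$ layers, instead of at least $wn$. When qubits dephase in every layer, this gives a threshold that conventional circuits provably cannot match at large elongation (Theorem 2).

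We then study the noise model of Ref. [6], with unbiased gates and dephasing between rounds. We find the optimal scaling of the threshold and show that elongated codes miss it (Theorem 3). It is attained by a compass code equal to the surface code concatenated with a repetition code. Concatenating with a repetition code is a known approach to biased noise [15–17]. Our contribution here is the proof for direct measurements, together with the converse bounds. All results are analytic.

## II. Background

### A. Compass Codes

We place qubits $q_{i,j}$ on a lattice with $a\ge2$ rows and $b\ge2$ columns. *Column strip* $j$ consists of columns $j$ and $j+1$, and *row strip* $i$ of rows $i$ and $i+1$. They cross at cell $(i,j)$. The Bacon-Shor code has an $X$-type stabilizer on each column strip and a $Z$-type stabilizer on each row strip.

A compass code colors each cell red or blue, or leaves it blank [5,6]. A red cell $(i,j)$ cuts the $X$-type stabilizer of column strip $j$ between rows $i$ and $i+1$. A blue cell cuts the $Z$-type stabilizer of row strip $i$ between columns $j$ and $j+1$. The resulting pieces are the *checks*. We write $w_X$ and $w_Z$ for their largest weights, and $w=\max(w_X,w_Z)$. The logical $X$ acts on column 1 and the logical $Z$ on row 1. The distance is $b$ against $Z$ errors and $a$ against $X$ errors.

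We use two families, both oriented to protect against dephasing.

- The *elongated code* with elongation $\ell\ge2$ has $a=b=n$. Cell $(i,j)$ is blue if $i\equiv j\pmod\ell$ and red otherwise. Then $w_X\le4$ and $w_Z\le2\ell$, with $w_Z=2\ell$ when $n>\ell$.
- The *brickwork code* with brick length $m$ has $b=nm$. Cell $(i,j)$ is blue if $j=ms$ with $s\equiv i\pmod2$, and red otherwise. *Brick* $(i,s)$ consists of the qubits $q_{i,j}$ with $m(s-1)<j\le ms$.

Both $\ell=2$ and $m=1$ give the rotated surface code.

### B. Decoder Graph

A *direct measurement* of a check prepares one syndrome qubit, couples it by one CNOT to each qubit of the check, and measures it. The syndrome qubit is the control for an $X$ check and the target for a $Z$ check. Depth is counted in layers of disjoint CNOTs, with preparation and measurement between layers. A memory experiment starts in a code state and ends with an ideal round. We describe $Z$ errors, as $X$ errors are treated by transposing the lattice.

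Let $C_j(i)$ be the $X$ check in column strip $j$ that contains row $i$. Introduce boundary vertices $B_0$ and $B_1$, and set $C_0(i)=B_0$ and $C_b(i)=B_1$. In the *static graph*, qubit $q_{i,j}$ is an edge from $C_{j-1}(i)$ to $C_j(i)$.

The *detector* $(C,k)$ is the sum of the last outcome of $C$ from a round before $k$ and the first outcome from a round at least $k$. The initial value and the ideal round count as rounds $-\infty$ and $+\infty$. If $C$ skips rounds, several labels $k$ name the same detector. We write $u(i,j,k)=(C_j(i),k)$, meaning $B_0$ if $j=0$ and $B_1$ if $j=b$.

A circuit has a *decoder graph* if every fault is an edge that flips exactly the detectors among its ends. We also require that, for a set $F$ of faults, the parity $\xi(F)$ of its degree at $B_0$ equals the parity of the accumulated $Z$ error on column 1. Decoding succeeds when it infers $\xi(F)$.

We need two standard tools. A random set $F$ is *local stochastic with rate* $\eta$ if $\Pr[A\subseteq F]\le\eta^{|A|}$ for every set $A$.

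**Lemma 1** (path counting [1]). *Suppose that detectors have degree at most $\Delta\ge2$, that $B_0$ has degree at most $N$, and that $B_0$ and $B_1$ are at distance at least $d$. Let $F$ be local stochastic with rate $\eta$. If $x=2(\Delta-1)\sqrt\eta\le1/2$, then minimum-weight matching with unit weights fails with probability at most $2Nx^d$.*

*Proof.* On failure, the sum of $F$ and the correction contains a simple path from $B_0$ to $B_1$. By minimality, at least half of its edges lie in $F$. There are at most $N(\Delta-1)^t$ paths of length $t$, and each has this property with probability at most $2^t\eta^{t/2}$. Sum over $t\ge d$. ∎

**Lemma 2** (information percolation [18]). *Let each edge $e$ be faulty independently with probability $p_e$. Separately, declare each edge closed independently with probability $(1-2p_e)^2$, and open otherwise. If open edges join $B_0$ to $B_1$ with probability $\theta$, then $H(\xi\mid\text{syndrome})\ge\theta$ bits.*

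*Proof.* Let $c$ be a uniformly random edge set with even degree at every detector, and let $Y=c+F$. Then $H(\xi(c)\mid Y)=H(\xi(F)\mid\text{syndrome})$.

The erasure channel with erasure probability $4p_e(1-p_e)$ is *less noisy* than the binary symmetric channel with flip probability $p_e$. This means that its output carries at least as much information about any variable correlated with the input, and the relation is preserved by products of channels [18]. So it suffices to bound the entropy of $\xi(c)$ given $c$ with its open edges erased. If an open path joins the boundaries, adding it to $c$ changes $\xi(c)$ invisibly, and this entropy is one bit. ∎

By Fano's inequality, every decoder fails with probability tending to $1/2$ as $\theta\to1$.

## III. Fault-tolerance with Pipelined Syndrome Qubits

Fix a cycle time $P\ge4$. In round $k$, qubit $q_{i,j}$ has four *slots*, beginning at layer
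$$T(i,j,k)=2(i+j)+Pk.$$
It uses them to couple to the checks that contain it, in the following order.

| Layer | Check |
|---|---|
| $T$ | $X$ check in column strip $j-1$ |
| $T+1$ | $X$ check in column strip $j$ |
| $T+2$ | $Z$ check in row strip $i-1$ |
| $T+3$ | $Z$ check in row strip $i$ |

A slot is idle if the strip does not exist or the check is not measured in that round. With $T=T(i,j,k)$, a $Z$ check in row strip $i$ meets its qubits as follows:
$$q_{i,j}\ (T+3)\to q_{i+1,j}\ (T+4)\to q_{i,j+1}\ (T+5)\to q_{i+1,j+1}\ (T+6)\to\cdots$$
An $X$ check in column strip $j$ follows the transposed pattern:
$$q_{i,j}\ (T+1)\to q_{i,j+1}\ (T+2)\to q_{i+1,j}\ (T+3)\to q_{i+1,j+1}\ (T+4)\to\cdots$$
Each check $S$ is therefore measured in the zig-zag order of Refs. [4,6], in $|S|$ consecutive layers.

A *pipelined circuit* carries out any finite set of these measurements $(S,k)$. One choice is all checks in rounds $1,\dots,R$. Another is the *window* of length $\tau$, which keeps every measurement whose gates all lie in layers $1,\dots,\tau$. A full round has $G=2a(b-1)+2b(a-1)$ gates, whatever the coloring.

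**Theorem 1.** *The following hold for every compass code and every $P\ge4$.*

1. *Every pipelined circuit measures its checks correctly and has a decoder graph. An undetected logical $Z$ error needs at least $b$ faults, and an undetected logical $X$ error at least $a$.*
2. *It needs at most $(b-1)\lceil2a/P\rceil+(a-1)\lceil2b/P\rceil$ syndrome qubits. For $P=4$ this is at most $ab-1$.*
3. *The window of length $PR+w-1$ measures every check at least $R$ times. The full rounds $1,\dots,R$ occupy fewer than $PR+2(a+b)$ layers.*
4. *Conversely, let $a,b\ge3$. Any circuit with $A$ syndrome qubits that measures every check directly $R$ times has depth at least $\max(4R,GR/A)$.*

So the cycle time four is optimal. For every $P$, the number of syndrome qubits is within $a+b-2$ of the minimum $G/P$.

To see that the circuit is valid, note first that no qubit has two gates in one layer. Now compare with the *serial* circuit that performs the same measurements round by round. In each round it measures the column strips from left to right, and then the row strips from top to bottom. Every qubit sees its gates in the same order in both circuits. The two are therefore the same circuit, with or without faults, and we may propagate errors in the serial order.

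We allow an arbitrary Pauli fault after each slot, on the data qubit and on the syndrome qubit it meets. Preparation, measurement and idling faults are each equivalent to a fault of this kind.

**Lemma 3.** *The $Z$ part of a fault in a slot of $q_{i,j}$ in round $k$ is either harmless, or is an edge between $u(i_1,j_1,k_1)$ and $u(i_2,j_2,k_2)$, where for $t=1,2$*
$$|i_t-i|\le1,\qquad j_t\in\{j-1,j\},\qquad k_t\in\{k,k+1\},$$
*and $|i_1-i_2|+|k_1-k_2|\le1$. The transposed statement holds for the $X$ part.*

*Proof.* The error $ZZ$ after a CNOT equals $Z$ on its target before the gate. So it suffices to consider a single $Z$ immediately before or after a slot.

A $Z$ on $q_{i,j}$ joins $u(i,j-1,k')$ to $u(i,j,k')$. Here $k'=k$ if it precedes both $X$ slots and $k'=k+1$ if it follows both. Between the two $X$ slots, it joins $u(i,j-1,k+1)$ to $u(i,j,k)$.

A $Z$ on the syndrome qubit of an $X$ check $C$ flips only the outcome, and joins $(C,k)$ to $(C,k+1)$.

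Finally, take a $Z$ check in row strip $i$ whose last column is $j^*$. A $Z$ on its syndrome qubit between columns $j$ and $j+1$ leaves the data error
$$E_j=\prod_{j<j'\le j^*}Z_{i,j'}Z_{i+1,j'}.$$
This commutes with all $X$ checks in the strips strictly between $j$ and $j^*$. Its two contributions in strip $j^*$ cancel, because cell $(i,j^*)$ is blue or the lattice ends there. The error appears after the $X$ checks of round $k$, so it joins $u(i,j,k+1)$ to $u(i+1,j,k+1)$. A $Z$ halfway through column $j$ leaves $Z_{i+1,j}E_j$, which joins $u(i,j,k+1)$ to $u(i+1,j-1,k+1)$.

In every case, exactly one end is $B_0$ precisely when the data error is odd on column 1. The argument for $X$ errors is the same, except that errors spread by $X$ checks appear before the $Z$ checks of round $k$, and so carry the label $k$. ∎

*Proof of Theorem 1.* An undetected logical $Z$ error contains a path from $B_0$ to $B_1$. By Lemma 3, each edge changes the strip index by at most one, so the path has at least $b$ edges. Transposing completes part 1.

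For part 2, the gates of column strip $j$ in round $k$ fill $2a$ consecutive layers, and its checks occupy disjoint subintervals. One syndrome qubit can serve them all, being measured and prepared again between checks. It is free again for round $k+\lceil2a/P\rceil$. Row strips are handled in the same way. For $P=4$, the total is at most $(b-1)(a+1)/2+(a-1)(b+1)/2=ab-1$.

For part 3, each check starts $R$ measurements in layers $1,\dots,PR$, and these finish by layer $PR+w-1$. The full rounds run from layer $T(1,1,1)+1$ to layer $T(a,b,R)+2$.

For part 4, an interior qubit lies in four checks and so takes part in $4R$ gates. Also, each of the $GR$ gates occupies a syndrome qubit for one layer. ∎

At $P=4$, interior data qubits are never idle in the steady state. The gate pattern does not depend on the coloring, which decides only where syndrome qubits are measured. For the checkered coloring we recover the usual surface-code circuit [2].

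If measurement and preparation together take $\mu$ layers, one can instead give each check $S$ its own $\lceil(|S|+\mu)/P\rceil$ syndrome qubits, and the cycle time is still $P$. Spare syndrome qubits were used to hide measurement time in Ref. [19].

## IV. Decoder

We first apply matching to the whole decoder graph. In the pipelined circuit, the resulting threshold for each type of error depends only on the checks that detect it.

**Proposition 1.** *Take $P=4$ and a window of length $\tau$. Suppose that the slots whose fault has a nontrivial $Z$ part form a local stochastic set with rate $p_Z$. There is $p_0>0$, depending only on $w_X$, such that for $p_Z\le p_0/4$ the logical $Z$ error probability is at most*
$$2a(\tau+1)\,(p_Z/p_0)^{b/2}.$$
*The transposed statement holds for $X$ errors.*

*Proof.* By Lemma 3, a slot that touches the label $(C,k)$ belongs to round $k-1$ or $k$, and to one of at most $w_X+4$ qubits on or next to $C$. It therefore lies within $O(w_X)$ layers of the gates of measurement $(C,k)$.

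The check $C$ is measured in every round that fits in the window. So only its first and last detectors carry several labels, and only $O(w_X)$ of those labels are touched from inside the window. Hence each detector can be flipped by at most $K=O(w_X^2)$ slots.

After merging parallel edges, the degree is at most $K$ and the faulty edges are local stochastic with rate $Kp_Z$. Apply Lemma 1 with $\Delta=K+1$, and take $p_0=1/(4K^3)$. ∎

For the brickwork code we use a two-stage decoder, which works even when the memory errors are almost completely random. Consider rounds $1,\dots,R$, with $n\ge2$. Suppose that each data qubit suffers a *memory error* $Z$ with probability $(1-\lambda)/2$ before each round, where $0<\lambda\le1$. Suppose also that each slot is faulty with probability at most $2p$, and that all these events are independent.

The detector $u(i,j,k)$ is *outer* if $m$ divides $j$, and *inner* otherwise. For each $1\le k\le R+1$, the qubits of brick $(i,s)$ form a *segment*. This is a path of $m$ edges from $u(i,m(s-1),k)$ to $u(i,ms,k)$. Each inner detector lies on exactly one segment.

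**Stage 1.** On each segment, exactly two edge sets agree with the observed inner detectors, and they are complementary. Apply the lighter one.

**Stage 2.** Match the remaining syndrome on a graph $H$, whose vertices are the outer detectors and the two boundaries. In $H$, the vertices $u(i_1,ms_1,k_1)$ and $u(i_2,ms_2,k_2)$ are adjacent whenever $|s_1-s_2|\le1$ and $|i_1-i_2|+|k_1-k_2|\le1$.

An outer check covers at most two rows, and the pairing of rows alternates with $s$. So a detector of $H$ has at most 6 neighbors with the same label $k$, and at most 5 with each of the labels $k\pm1$. Its degree is at most 16.

**Lemma 4.** *The error remaining after Stage 1 has the same syndrome and the same $\xi$ as a set of edges of $H$ that is local stochastic with rate*
$$\eta=128\,mp+2e^{-m\lambda^2/2}.$$

*Proof.* For a segment $\sigma$, let $W_\sigma$ be the sum of its memory errors and its Stage 1 correction. At each inner detector of $\sigma$, the degree of $W_\sigma$ has the same parity as the number of slot faults that end there.

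Suppose first that some slot fault ends at an inner detector of $\sigma$. Extend each such end along $\sigma$ to one of the two ends of $\sigma$. The sum of these extensions agrees with $W_\sigma$ at all inner detectors, so it is $W_\sigma$ or its complement. Sending one extension to the opposite end complements the sum. We can therefore make the sum equal $W_\sigma$.

Otherwise, $W_\sigma$ is empty or all of $\sigma$. The latter requires $\sigma$ to be *heavy*, meaning that it has at least $m/2$ memory errors. By Hoeffding's inequality, this has probability at most $e^{-m\lambda^2/2}$.

The remaining error is thus a sum of walks, with at most one for each faulty slot and one for each heavy segment. By Lemma 3, the ends of each walk coincide or are adjacent in $H$. Replace the walk by that edge, or delete it if its ends coincide. This preserves the syndrome and $\xi$.

Now fix an edge of $H$. One of its ends is a detector, say in strip $ms$, with label $k$, and with rows among $i,i+1$. A slot that can produce this edge lies in round $k-1$ or $k$, in rows $i-1,\dots,i+2$, and in a brick of index $s$ or $s+1$. There are at most $2\cdot4\cdot2\cdot4m=64m$ such slots. At most two segments can produce the edge. The probabilities of its possible causes therefore sum to at most $\eta$. Distinct edges need distinct causes, and causes are independent, so a union bound over assignments of causes to edges proves the claim. ∎

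## V. Biased Noise Model

Our converse bounds for elongated codes rest on the following estimate.

**Lemma 5.** *In the static graph of an $n\times n$ elongated code, let each qubit be closed independently with probability at most $1/(4\ell)$. Then open edges join $B_0$ to $B_1$ with probability at least $1-n2^{-n}$.*

*Proof.* Suppose they do not. Multiply the logical $X$ by all the $X$ checks that open edges connect to $B_0$. The product is a logical $X$ supported on closed qubits. In the transposed static graph, its support contains a simple path from top to bottom, with at least $n$ edges. The $Z$ checks have weight at most $2\ell$, so there are at most $n(2\ell)^n$ choices for the first $n$ edges. Each choice is entirely closed with probability at most $(4\ell)^{-n}$. ∎

### A. Dephasing in Every Layer

Let every qubit suffer a $Z$ error with probability $r\le1/2$ in every layer, possibly along with other independent Pauli noise. Call a circuit *conventional* if it is periodic and measures each check directly once per period, using one syndrome qubit dedicated to that check. Its rounds may be serial, parallel or staggered.

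**Theorem 2.** *Consider the $n\times n$ elongated code with $n>\ell$.*

1. *There is a constant $r_0>0$, independent of $\ell$, with the following property. If $r$ and the other fault rates are at most $r_0$, a pipelined window with $P=4$ has logical $Z$ error probability at most $2n(\tau+1)2^{-n}$.*
2. *If $r\ge\ln(4\ell)/(4\ell)$, then for every conventional circuit run for $R\ge5n^2$ rounds and every decoder, the logical $Z$ error probability tends to $1/2$ as $n\to\infty$.*

In part 1, $X$ errors also have a positive threshold by Proposition 1, though that threshold depends on $\ell$.

*Proof.* Part 1 is Proposition 1 with $w_X\le4$.

For part 2, the period $D$ is at least $w_Z=2\ell$. Each data qubit has at most two gates with $X$ checks per period. These divide the period into at most two intervals, one of which contains at least $D/2\ge\ell$ dephasing steps. Choose such a *long interval* periodically for each qubit, and reveal all other faults to the decoder. The net error in a long interval is an edge. In Lemma 2, this edge is closed with probability at most
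$$(1-2r)^{2\ell}\le e^{-4\ell r}\le\frac1{4\ell}.$$

Number each measurement by the period in which it begins. Let $C$ be an $X$ check containing a qubit $q$. Exactly one long interval of $q$ lies between the gates of $C$ on $q$ in rounds $k-1$ and $k$. Its edge joins $(C,k)$ to the other end of $q$ in the static graph. If that end is a check, its label differs from $k$ by at most two, since a measurement lasts at most one period.

We now lift a search of the static graph to the decoder graph, following Benjamini and Schramm [20]. Search outward from $B_0$, storing one detector for each check reached. To test a qubit that leads from a reached check to an unreached vertex, examine its long-interval edge at the stored detector. For a qubit at $B_0$, examine the edge whose other end has label $\lceil R/2\rceil$. If the edge is open, store its far end.

There are fewer than $n^2$ checks, so all labels stay between $2$ and $R$. No qubit is tested twice, so the tests are independent and the search behaves as in Lemma 5. It reaches $B_1$ with probability at least $1-n2^{-n}$, and Lemma 2 applies. ∎

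### B. Dephasing Between Rounds

We now take the model of Ref. [6]. Each two-qubit gate is followed by a uniformly random nontrivial two-qubit Pauli with probability $p$, and each outcome flips with probability $p$. Before each of $R$ rounds, every data qubit dephases with probability $p_{\rm idle}=(1-\lambda)/2$. In a pipelined circuit, this happens just before the qubit's first slot of the round.

**Theorem 3.**

1. *If $20/\lambda^2\le m\le10^{-6}/p$, the $a\times nm$ brickwork code with $a\ge n\ge2$ has logical error probability at most $4a(R+1)2^{-n}$. Such an $m$ exists whenever $p\le4\times10^{-8}\lambda^2$.*
2. *If $\lambda^2\le1/32$ and $128\lambda^4\le p\le1/2$, the $n\times n$ elongated code with $R\ge n$ has logical $Z$ error probability tending to $1/2$. This holds for every decoder, uniformly in $\ell$.*
3. *Let $15\lambda^2/4\le p\le15/16$ and $R\ge2$. Consider any code and circuit in which only the data qubits carry quantum information between rounds. Suppose each data qubit ends a round with a two-qubit gate, up to single-qubit Clifford gates. Then no decoder recovers a logical qubit with entanglement fidelity above $3/4$.*

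As $p\to0$, the best achievable threshold is therefore $p_{\rm idle}=1/2-\Theta(\sqrt p)$, and a compass code with direct measurements attains this scaling. Every choice of elongation leaves a gap of order at least $p^{1/4}$.

*Proof of part 1.* Absorb each measurement error into the last slot of its check, so that a slot is faulty with probability at most $2p$. Lemma 4 gives
$$\eta\le1.28\times10^{-4}+2e^{-10}<1/3600.$$
Lemma 1, with $\Delta=16$ and $d=n$, then bounds the logical $Z$ error probability by $2a(R+1)2^{-n}$.

For $X$ errors there are no memory errors, and no first stage is needed. Each $Z$ check covers at most two adjacent columns of bricks, and the pairing alternates from one row strip to the next. By the transposed form of Lemma 3, the decoder graph, with parallel edges merged, is contained in the transposed analogue of $H$. The same counts give degree at most 16 and at most $64m$ slots per edge. Lemma 1 gives the bound $2n(R+1)2^{-a}$, and adding the two bounds proves the estimate.

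Finally, $m=\lceil20/\lambda^2\rceil\le21/\lambda^2$ satisfies $mp\le10^{-6}$ when $p\le4\times10^{-8}\lambda^2$. ∎

*Proof of part 2.* Reveal all gate faults to the decoder, and put $\delta=\lambda^2$. In Lemma 2, memory edges are closed with probability $\delta$, and measurement edges are open with probability $4p(1-p)\ge2p$. We show that open edges join the boundaries with probability at least $1-n2^{-n}$.

If $\ell\le1/(4\delta)$, apply Lemma 5 to a single round. So assume $\ell>1/(4\delta)$, and set $h=\lceil1/(8\delta)\rceil$. Since $\delta\le1/32$, we have $h\le\ell-2$ and $2h\delta\le1/2$.

The diagonal qubits $q_{i,i}$ form a path in the static graph from $y_0=B_0$ to $y_n=B_1$, through the checks $y_i=C_i(i)=C_i(i+1)$. Two *branches* leave each check $y_i$:

- The right branch consists of $q_{i,i+1},\dots,q_{i,i+h}$.
- The left branch consists of $q_{i+1,i},\dots,q_{i+1,i-h+1}$.

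A branch stops early if it reaches a boundary. Because $h\le\ell-2$, the checks after $y_i$ on a branch have weight two. Different branches share no qubits and none of these checks.

Consider the grid of vertices $(y_i,k)$ for $1\le k\le R$, whose horizontal edges are the diagonal memory edges. We add a *rung* from $(y_i,k)$ to $(y_i,k+1)$, using the right branch of $y_i$ for odd $k$ and the left branch for even $k$. The rung is open if both of the following hold:

- All memory edges of the branch are open at both labels $k$ and $k+1$.
- The branch reaches a boundary, or one of its $h$ weight-two checks has an open measurement edge between these labels.

The ends of an open rung are joined by open edges of the decoder graph. Different rungs and horizontal edges depend on disjoint sets of edges, so they are independent. Since $2ph\ge32\delta$ and $32\delta\le1$, each rung is open with probability at least
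$$(1-\delta)^{2h}\left[1-(1-2p)^h\right]\ge\tfrac12\left(1-e^{-32\delta}\right)\ge8\delta .$$

If the grid has no open left-right crossing, then a simple dual path from $k<1$ to $k>R$ crosses only closed edges. It crosses at least $R$ horizontal edges, and there are $n$ choices for the first. Between consecutive horizontal crossings, it passes $t\ge0$ rungs in one of two directions and then chooses one of two horizontal edges. Each such step contributes a factor of at most
$$4\delta\sum_{t\ge0}(1-8\delta)^t=\tfrac12$$
to the union bound. The probability of such a dual path is at most $n\delta\,2^{-(R-1)}\le n2^{-n}$. ∎

*Proof of part 3.* We use a no-cloning argument [21]. The depolarizing channel equals the composition of 15 independent Pauli flips, each with probability $q$, where
$$(1-2q)^8=1-16p/15.$$
Indeed, both channels multiply every nontrivial Pauli operator by this factor.

For each data qubit, take its last two-qubit gate in round 1, and defer the single-qubit flip that acts as $X$ at the end of the round. Between rounds 1 and 2, each data qubit then passes through a channel $\mathcal N$ that applies $X$ with probability $q$ and, independently, $Z$ with probability $p_{\rm idle}$.

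A two-qubit state $\rho_{AB}$ has a symmetric extension to a second copy of $B$ if and only if [22]
$$\operatorname{tr}\rho_{AB}^2-4\sqrt{\det\rho_{AB}}\le\operatorname{tr}\rho_B^2.$$
For the Choi state of $\mathcal N$, the left side is $[\lambda^2+(1-2q)^2]/2$ and the right side is $1/2$. The condition holds, because
$$(1-2q)^2=(1-16p/15)^{1/4}\le1-4p/15\le1-\lambda^2 .$$
So there is a channel with two outputs, each of whose marginals is $\mathcal N$.

Apply this channel to every data qubit, copy the classical record, and finish the protocol separately on each output. This yields two logical qubits, each with the original entanglement fidelity $f$ with one reference qubit. The two maximally entangled projectors $\Phi$ and $\Phi'$ satisfy $\|\Phi+\Phi'\|=1+\|\Phi\Phi'\|=3/2$. Hence $2f\le3/2$. ∎

## VI. Conclusion

We have shown that stabilizer weight does not limit the rate of direct syndrome extraction in compass codes. Every coloring can be run at full distance with the cycle time, gate count and qubit count of the rotated surface code. This removes the depth penalty of the scheme in Ref. [6], and makes the phase-flip threshold of elongated codes independent of the elongation. Under strong memory dephasing, the placement of the cuts also matters: the brickwork coloring has the optimal threshold scaling, and the diagonal coloring does not.

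Some limitations remain. An individual measurement of $S$ still has a latency of $|S|$ layers. As in Ref. [6], a syndrome qubit must reach every qubit of its check. This suits hardware with shuttling, since our syndrome qubits advance by one lattice spacing every two layers, but we do not give a circuit for fixed nearest-neighbor couplings.

The constants in our threshold bounds are far from practical values, so Theorems 2 and 3 are statements about scaling. They do not exclude the same scaling for other codes, such as the XZZX code [23]. Numerical thresholds of the pipelined circuits, with matching or with the weighted union-find decoder of Ref. [6], remain to be determined.
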